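# GP-UCB with polylogarithmic exploration attains the Matérn minimax regret

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimax regret over a ball of the Matérn-$\nu$ reproducing kernel Hilbert space in dimension $d$ is $T^{(\nu+d)/(2\nu+d)}$, up to logarithms. It has been open whether GP-UCB can attain this rate. The best bound known for it is $\tilde O(T^{(\nu+2d)/(2\nu+2d)})$. We prove that it can, with the exact posterior, the usual acquisition rule, fixed regularization and a polylogarithmic exploration coefficient. With the Matérn kernel itself as the prior, we prove this for $\nu\le2$ in every dimension when the objective has an interior maximizer, which is automatic on the torus. With a rescaled squared exponential prior, we prove it for all $\nu$ and $d$, on every compact Euclidean domain, over the whole ball.

## 1. Introduction

### Setting

Let $\mathbb G$ be $\mathbb R^d$ or the torus $\mathbb R^d/\mathbb Z^d$, and let $\mathcal X\subset\mathbb G$ be compact. On the torus, integrals over frequencies are sums over $2\pi\mathbb Z^d$. Fix $\nu>0$ and put $m=\nu+d/2$. The reproducing kernel Hilbert space (RKHS) of a Matérn-$\nu$ kernel is $H^m(\mathbb G)$, with inner product
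$$\langle u,g\rangle=\int A(\omega)\,\hat u(\omega)\overline{\hat g(\omega)}\,d\omega,\qquad A(\omega)=c\,(\kappa^2+|\omega|^2)^m,$$
where $c,\kappa>0$ are fixed. The unknown objective satisfies $\|f\|\le B$. We regard it as defined on $\mathbb G$, since elements of the RKHS on $\mathcal X$ extend with the same norm.

In round $t$ the learner picks an $\mathcal F_{t-1}$-measurable point $x_t\in\mathcal X$ and observes $y_t=f(x_t)+\xi_t$. The noise is adapted and satisfies $\mathbb E[e^{z\xi_t}\mid\mathcal F_{t-1}]\le e^{z^2R^2/2}$ for all real $z$. With $f^*=\max_{\mathcal X}f$, the regret is $\mathrm{Reg}_T=\sum_{t\le T}(f^*-f(x_t))$.

GP-UCB [2] with prior kernel $k$, regularization $\lambda$ and coefficient $\beta$ plays
$$x_{t+1}\in\arg\max_{x\in\mathcal X}\ \mu_t(x)+\beta\sigma_t(x),$$
$$\mu_t(x)=\mathbf k_t(x)^\top(\lambda\,\mathrm{Id}+K_t)^{-1}y_{1:t},\qquad \sigma_t^2(x)=k(x,x)-\mathbf k_t(x)^\top(\lambda\,\mathrm{Id}+K_t)^{-1}\mathbf k_t(x).$$
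Here $K_t=(k(x_i,x_j))_{i,j\le t}$ and $\mathbf k_t(x)=(k(x,x_i))_{i\le t}$. The maximal information gain $\gamma_T$ is the maximum of $\frac12\log\det(\mathrm{Id}+K_T/\lambda)$ over designs.

### Previous results

Every algorithm has worst-case regret $\Omega(T^{(\nu+d)/(2\nu+d)})$ on the cube [3]. This rate is attained, up to logarithms, by algorithms that split or discard data, eliminate actions, or partition the domain [4–7].

For GP-UCB with fixed $\lambda$, the known bound is $\tilde O(\gamma_T\sqrt T)$ [2, 8], which is vacuous when $\nu\le d/2$. The best bound under any tuning is $\tilde O(T^{(\nu+2d)/(2\nu+2d)})$. It is due to Whitehouse, Wu and Ramdas [9], who let $\lambda$ grow polynomially.

Vakili, Scarlett and Javidi [10] asked whether GP-UCB, or a simple variation of it, attains the optimal rate. Recent work has found obstacles:

- Polynomial growth of $\lambda\beta^2$ rules out optimality, under a uniform confidence assumption (Wang and Zhang [11]).
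- Two standard calibrations have linear regret for a specially constructed kernel (Xu [12]).
- Polylogarithmic confidence widths cannot hold for all kernels and all adaptive designs (Hu and Simchi-Levi [13]).

Xu [12] lists as open whether GP-UCB "with its usual posterior update and acquisition rule can attain the Matérn minimax rate up to logarithms through polylogarithmic effective optimism or localized or data-dependent tuning".

### New results

Fix a horizon $T$ and $\delta\in(0,1)$, and put $\Lambda=\log(8T/\delta)$. Constants $C$ depend only on $d$, the Matérn kernel, $\lambda$, $B$, $R$, $\operatorname{diam}\mathcal X$ and, in Theorem 1, $r_0$.

**Theorem 1 (Matérn prior).** *Let $0<\nu\le2$ and $d\ge1$. Suppose $\|f\|\le B$, and that $\mathcal X$ contains the closed ball of radius $r_0$ around some maximizer $x^*$ of $f$ on $\mathcal X$. Run GP-UCB with the Matérn-$\nu$ kernel, any fixed $\lambda>0$, and*
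$$\beta\ge C\Lambda^{1+(2\nu+d)^2/\nu}.$$
*Then with probability at least $1-\delta$, we have $|\mu_t(x^*)-f^*|\le\frac\beta2\sigma_t(x^*)$ for all $t\le T$, and*
$$\mathrm{Reg}_T\le C\beta\min\Big\{\sqrt{T(1+\gamma_T)},\ \sqrt\Lambda\;T^{\frac{\nu+d}{2\nu+d}}\Big\}.$$
*If $\mathcal X$ is the torus, this holds for every $f$ with $\|f\|\le B$.*

**Theorem 2 (all smoothness levels and domains).** *Let $\nu>0$, let $\mathcal X\subset\mathbb R^d$ be any compact set, and let $f$ have norm at most $B$ in the Matérn-$\nu$ RKHS or in the Hölder space $C^\nu(\mathbb R^d)$. Run GP-UCB with*
$$k(x,y)=e^{-|x-y|^2/(2\ell^2)},\qquad \ell=T^{-1/(2\nu+d)},\qquad\lambda=1,\qquad\beta\ge C\Lambda^{2d}.$$
*Then with probability at least $1-\delta$,*
$$\mathrm{Reg}_T\le C\beta\Lambda^{2d+1}\,T^{\frac{\nu+d}{2\nu+d}}.$$

For example, take $\nu=3/2$ and $d=3$. The previous bounds for GP-UCB were linear with fixed $\lambda$ and $\tilde O(T^{5/6})$ with tuned $\lambda$. Both theorems give the optimal $\tilde O(T^{3/4})$. Taking $\delta=1/T$ gives bounds in expectation.

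The interior condition does not lower the minimax rate, by the standard argument of [3]. Put $h=T^{-1/(2\nu+d)}$ and place $n\asymp h^{-d}$ disjoint bumps of width $h$ and height $c'h^\nu$ in a fixed ball well inside $\mathcal X$. For small $c'$, each has norm at most $B$. Under $f=0$ and Gaussian noise, some bump receives at most $T/n$ queries in expectation. The Kullback–Leibler divergence to that alternative is then $O(c'^2)$, and Pinsker's inequality gives regret $\Omega(Th^\nu)$ on it.

We do not settle the case of the Matérn prior with $\nu>2$, or with maximizers only on the boundary. Theorem 2 covers those objectives with a different prior. The logarithmic exponents are not optimized.

### The idea

Gaïffas [1] analyses regression under an inhomogeneous design by weighting the error spatially. His local scale is the bandwidth $h$ at which $h^{2\nu}\times(\text{number of observations within distance }h)$ is logarithmic. We apply this idea to the inhomogeneous design that GP-UCB creates. Lemma 5(a) shows that a window of this bandwidth carries only logarithmic information gain. We then measure the error with a weight concentrated on polylogarithmically many such windows around $x^*$.

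Unlike a local polynomial estimator, the posterior mean uses distant data. For Theorem 1 we show that GP-UCB shields $x^*$ from those data by its own sampling. Valid confidence bounds on a ball force the variance on that ball to become small. Small variance permits a more concentrated weight, which gives valid confidence bounds on a smaller ball.

Local information gain also appears in [14, 15]. The shielding is related to the screening effect in kriging [16]. We borrow conjugation by weights from Combes and Thomas [17], dyadic time blocks from the Rademacher–Menshov inequality, and rescaled Gaussian priors from [18].

## 2. Ridge regression with weighted noise

Replacing $(k,\beta)$ by $(k/\lambda,\beta\sqrt\lambda)$, we may assume $\lambda=1$. In Sections 2 and 3, $k$ is any continuous stationary kernel, with RKHS $(\mathcal H,\langle\cdot,\cdot\rangle)$ and variance $\bar k=k(x,x)$. Constants there depend on $k$ only through $\bar k$.

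Write
$$e_t=\mu_t-f,\qquad s_t=\sigma_{t-1}(x_t),\qquad M_t=\max_{\mathcal X}(\mu_t+\beta\sigma_t),\qquad L=1+\lfloor\log_2T\rfloor .$$
The selection rule gives
$$M_{t-1}=f(x_t)+e_{t-1}(x_t)+\beta s_t.\tag{1}$$

Let $\mathcal H_t$ be $\mathcal H$ with the inner product $\langle u,g\rangle_t=\langle u,g\rangle+\sum_{i\le t}u(x_i)g(x_i)$. Its reproducing kernel is the posterior covariance $k_t$. Therefore adding observations decreases the variance, and
$$|u(x)|\le\sigma_t(x)\|u\|_t,\qquad \sigma_t^2(x)\ge \bar k/(1+t\bar k).\tag{2}$$
The second bound follows from the first with $u=k(\cdot,x)$. Variance monotonicity and the product formula for the determinant give, for any set $I$ of rounds with kernel matrix $K_I$,
$$\sum_{t\in I}s_t^2\le C\log\det(\mathrm{Id}+K_I).\tag{3}$$

Put $\psi_t=k_{t-1}(\cdot,x_t)/\sqrt{1+s_t^2}$, so that $k_t(x,y)=k_{t-1}(x,y)-\psi_t(x)\psi_t(y)$. Given $\tau\le t$, define $P_t$ on $\mathcal H_\tau$ by $\langle P_tu,g\rangle_t=\langle u,g\rangle_\tau$. Then $(P_tu)(x)=\langle u,k_t(\cdot,x)\rangle_\tau$. Hence, as operators on $\mathcal H_\tau$,
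$$0\preceq P_t=\mathrm{Id}-\sum_{\tau<i\le t}\psi_i\otimes\psi_i,\qquad (P_{t-1}u)(x_t)=\sqrt{1+s_t^2}\,\langle u,\psi_t\rangle_\tau\quad(t>\tau).\tag{4}$$

The *ridge fit* to responses $z_1,z_2,\dots$ is defined by $\langle v_t,g\rangle_t=\sum_{i\le t}z_ig(x_i)$ for all $g$. Put $\hat z_t=v_{t-1}(x_t)$. The usual update is $v_t-v_{t-1}=(z_t-\hat z_t)\psi_t/\sqrt{1+s_t^2}$, and the identity of [19] reads
$$\sum_{t\le n}\frac{(z_t-\hat z_t)^2}{1+s_t^2}=\min_{g\in\mathcal H}\Big\{\|g\|^2+\sum_{t\le n}(z_t-g(x_t))^2\Big\}=\sum_{t\le n}z_t^2-\|v_n\|_n^2.\tag{5}$$

We use the self-normalized inequality [20, 9]. Let $h_t$ be predictable vectors in a separable Hilbert space, let $V_n=\sum_{t\le n}h_t\otimes h_t$, and fix $\rho>0$. With probability at least $1-\delta'$, for all $n$,
$$\Big\|(\rho\,\mathrm{Id}+V_n)^{-1/2}\sum_{t\le n}\xi_th_t\Big\|^2\le R^2\big(\log\det(\mathrm{Id}+V_n/\rho)+2\log(1/\delta')\big).\tag{6}$$

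Call a bound *likely* if, for any prescribed $p$, it holds with probability at least $1-e^{-p\Lambda}$ once its constant is large enough. Polynomially many (in $T$) likely bounds hold together with probability at least $1-\delta$. For instance, $\max_{t\le T}\xi_t^2\le C\Lambda$ is likely.

For a deterministic continuous weight $w:\mathbb G\to(0,1]$, define
$$\Gamma_n=\Gamma_n(w)=1+\sum_{t\le n}w(x_t)^2s_t^2 .$$

**Lemma 3.** *Let $v_t$ be the ridge fit to $z_t=w(x_t)\xi_t$. The following bounds are likely, simultaneously for all $n\le T$.*

*(a) $\|v_n\|_n^2+\sum_{t\le n}v_{t-1}(x_t)^2\le C\Lambda\Gamma_n$.*

*(b) $\sum\|v_b-v_a\|_a^2\le C\Lambda\Gamma_n$, for every family of disjoint integer intervals $(a,b]\subset(0,n]$.*

*Proof.* (a) Expanding (5) gives
$$\|v_n\|_n^2+\sum_{t\le n}\frac{\hat z_t^2}{1+s_t^2}=\sum_{t\le n}\frac{z_t^2s_t^2}{1+s_t^2}+\sum_{t\le n}c_t\xi_t,\qquad c_t=\frac{2w(x_t)\hat z_t}{1+s_t^2}.$$
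The first sum on the right is at most $C\Lambda\Gamma_n$. The $c_t$ are predictable, so by Ville's inequality for the exponential supermartingale it is likely that, for all $n$,
$$\sum_{t\le n} c_t\xi_t\le\frac18\sum_{t\le n} c_t^2+C\Lambda\le\frac12\sum_{t\le n}\frac{\hat z_t^2}{1+s_t^2}+C\Lambda .$$
Absorb the last sum on the left and use $s_t^2\le\bar k$.

(b) With $h_t=w(x_t)\psi_t/\sqrt{1+s_t^2}$, we have
$$v_b-v_a=\sum_{a<t\le b}\xi_th_t-\sum_{a<t\le b}\frac{\hat z_t\psi_t}{\sqrt{1+s_t^2}}.$$
By (4) with $\tau=a$, the second sum has squared $\mathcal H_a$-norm at most $\sum_{a<t\le b}\hat z_t^2$.

Also $\|h_t\|_a\le\|h_t\|_{t-1}\le w(x_t)s_t$. So $V=\sum_{a<t\le b}h_t\otimes h_t$ has trace at most $\Gamma_b-\Gamma_a$ in $\mathcal H_a$. Conditionally on $\mathcal F_a$, apply (6) in $\mathcal H_a$, for every $a$ and every $\rho=2^l/T$ with $0\le l\le C\log(2T)$. For the least such $\rho\ge\Gamma_b-\Gamma_a$, we have $V\preceq\rho\,\mathrm{Id}$ and the log-determinant is at most $1$. Hence
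$$\Big\|\sum_{a<t\le b}\xi_th_t\Big\|_a^2\le C\Lambda(\Gamma_b-\Gamma_a+1/T).$$
Sum over the intervals and use (a). ∎

## 3. A weighted error bound

Suppose multiplication by $w$ and by $1/w$ is bounded on $\mathcal H$. Define
$$\mathcal B_w(u,g)=\langle u/w,\,wg\rangle-\langle u,g\rangle .$$
Call $w$ *admissible at time $\tau$* if, for all $u,g\in\mathcal H$,
$$|\mathcal B_w(u,g)|\le\frac1{4L}\|u\|_\tau\|g\|_\tau,\qquad \|wg\|\le C_0\|g\|_\tau .$$
Here $C_0\ge1$ is a constant, fixed in Lemma 6. The weight $1$ is admissible at time $0$.

**Proposition 4.** *Let $f\in\mathcal H$ with $\|f\|\le B$. On the event of Lemma 3, if $w$ is admissible at time $\tau$, then for $\tau\le n\le T$,*
$$\|we_n\|_n^2+\sum_{\tau<t\le n}w(x_t)^2e_{t-1}(x_t)^2\le C\Lambda\,\Gamma_n(w).$$

The proof is pathwise, so $\tau$ may be random.

*Proof.* The error satisfies $\langle e_t,g\rangle_t=\sum_{i\le t}\xi_ig(x_i)-\langle f,g\rangle$. Replace $g$ by $wg$ and put $u_t=we_t$. With $v_t$ as in Lemma 3,
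$$\langle u_t,g\rangle_t+\mathcal B_w(u_t,g)=\langle v_t,g\rangle_t-\langle f,wg\rangle .$$
From now on, work in $\mathcal H_\tau$. Write $\mathcal B_w(u,g)=\langle Eu,g\rangle_\tau$ and $\langle f,wg\rangle=\langle\bar f,g\rangle_\tau$. Admissibility gives $\|E\|\le1/(4L)$ and $\|\bar f\|_\tau\le C_0B$. For $t\ge\tau$,
$$u_t=v_t-P_tp_t,\qquad p_t=Eu_t+\bar f.\tag{7}$$

For a sequence $\mathbf g=(g_t)_{\tau\le t\le n}$ in $\mathcal H_\tau$, define
$$\mathcal N(\mathbf g)=\inf\{\sqrt{\operatorname{tr}S}:\ g_t\otimes g_t\preceq S\text{ for all }t\}.$$
This is finite. It satisfies the triangle inequality, because for every $\alpha>0$,
$$(g+g')\otimes(g+g')\preceq(1+\alpha)\,g\otimes g+(1+1/\alpha)\,g'\otimes g'.$$
Replacing $S$ by $ESE^*$ gives $\mathcal N(E\mathbf g)\le\|E\|\mathcal N(\mathbf g)$. Since $\sum_{\tau<t\le n}\psi_t\otimes\psi_t\preceq\mathrm{Id}$,
$$\|g_n\|_\tau\le\mathcal N(\mathbf g),\qquad\sum_{\tau<t\le n}\langle g_{t-1},\psi_t\rangle_\tau^2\le\mathcal N(\mathbf g)^2.\tag{8}$$

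Let $\mathcal D$ be the family of blocks $(\tau+i2^l,\tau+(i+1)2^l]$ contained in $(\tau,n]$. There are at most $L$ lengths, and blocks of equal length are disjoint. Each $(\tau,t]$ is a disjoint union of at most $L$ blocks. By Cauchy–Schwarz,
$$(v_t-v_\tau)\otimes(v_t-v_\tau)\preceq L\sum_{(a,b]\in\mathcal D}(v_b-v_a)\otimes(v_b-v_a).$$
Since $\|\cdot\|_\tau\le\|\cdot\|_a$ for $a\ge\tau$, Lemma 3 gives
$$\mathcal N(\mathbf v)\le CL\sqrt{\Lambda\Gamma_n}.\tag{9}$$

For $I\in\mathcal D$, put $\Psi_I=\sum_{i\in I}\psi_i\otimes\psi_i$. Then $0\preceq\Psi_I\preceq\mathrm{Id}$, so $\sum_I\Psi_I^2\preceq\sum_I\Psi_I\preceq L\,\mathrm{Id}$. If $p_t\otimes p_t\preceq S$ for all $t$, then (4) and the same decomposition give
$$(p_t-P_tp_t)\otimes(p_t-P_tp_t)\preceq L\sum_{I\in\mathcal D}\Psi_IS\Psi_I.$$
The right side has trace at most $L^2\operatorname{tr}S$. Thus $\mathcal N((P_tp_t)_t)\le2L\,\mathcal N(\mathbf p)$, and (7) yields
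$$\mathcal N(\mathbf p)\le\frac1{4L}\big(\mathcal N(\mathbf v)+2L\,\mathcal N(\mathbf p)\big)+C_0B.$$
With (9), this gives $\mathcal N(\mathbf p)\le C\sqrt{\Lambda\Gamma_n}$.

Finally, $\|P_np_n\|_n^2=\langle p_n,P_np_n\rangle_\tau\le\|p_n\|_\tau^2$. So (7) and (4) give
$$\|u_n\|_n\le\|v_n\|_n+\|p_n\|_\tau,\qquad |u_{t-1}(x_t)|\le|v_{t-1}(x_t)|+C|\langle p_{t-1},\psi_t\rangle_\tau|.$$
Apply (8) and Lemma 3(a). ∎

## 4. Local estimates for the Matérn kernel

In Sections 4 and 5, $k$ is the Matérn kernel. Translate so that $x^*=0$, and assume without loss of generality that $r_0\le1/8$.

For $0<r\le1$, put
$$[u]_{\alpha,r}^2=\int(r^{-2}+|\omega|^2)^\alpha|\hat u(\omega)|^2d\omega .$$
Split $u=u^<+u^>$ into frequencies $|\omega|\le1/r$ and $|\omega|>1/r$. Cauchy–Schwarz in frequency gives
$$\|u^>\|_\infty\le Cr^\nu\|u\|,\qquad [u^>]_{m,r}\le C\|u\|,\qquad\|\nabla^lu^<\|_\infty\le C_l\,r^{\nu-l}\|u\|\quad(l>\nu).\tag{10}$$
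For an integer $l=\nu$, the last bound holds with an extra factor $\sqrt{\log(2/r)}$.

**Lemma 5.** *(a) For every cube $Q$ of side $\rho\le1$ and every $n\le T$,*
$$\sum_{t\le n,\ x_t\in Q}s_t^2\le C\Lambda+C\rho^{2\nu}\,\#\{t\le n:x_t\in Q\}.$$

*(b) If $\nu\le2$ and $|x|\le r\le r_0$, then $f^*-f(x)\le Cr^\nu\sqrt{\log(2/r)}$.*

*Proof.* (a) Split at frequency $1/\rho$. Let $\mathcal H'$ consist of those $u$ for which the Taylor polynomial of $u^<$ of degree $\lfloor\nu\rfloor$, at the centre of $Q$, vanishes. This is a closed subspace of bounded codimension. By (10), its elements satisfy $|u|\le C\rho^\nu\|u\|$ on $Q$.

Write $k=k'+k''$ for the reproducing kernels of $\mathcal H'$ and its orthogonal complement. Then $k'(x,x)\le C\rho^{2\nu}$ on $Q$, and $k''$ has bounded rank. For the set $I$ of rounds in the statement, concavity of $\log\det$ gives
$$\log\det(\mathrm{Id}+K_I)\le\log\det(\mathrm{Id}+K''_I)+\operatorname{tr}K_I'\le C\Lambda+C\rho^{2\nu}|I|.$$
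Now use (3).

(b) Since $-x\in\mathcal X$, we have $f(-x)\le f(0)$. Hence
$$f^*-f(x)\le2f(0)-f(x)-f(-x)\le4\|f^>\|_\infty+Cr^2\|\nabla^2f^<\|_\infty.$$
Apply (10). ∎

Part (b) is the only place where $\nu\le2$ is used.

### The weights

Put $r_i=2^{-i}r_0$ and $U_i=\{|x|\le r_i\}$ for $i\ge-1$. Fix a smooth even function $0\le\chi\le1$, compactly supported in the open unit ball and equal to $1$ on $\{|x|\le1/2\}$. Define
$$\chi_i(x)=\chi(x/r_i),\qquad w_j=2^{-d\sum_{i=1}^{j-1}(1-\chi_i)}\quad(j\ge0).$$
Then $1=w_0=w_1\ge w_2\ge\cdots$. Each $w_j$ equals $1$ on $U_j$ and is constant outside $U_1$. Moreover,
$$|\nabla\log w_j|\le C/r_j,\qquad w_j(x)\le C\Big(\frac{r_j}{r_j+|x|}\Big)^d\quad(x\in\mathcal X).\tag{11}$$

**Lemma 6 (shielding).** *Let $j\ge1$ and $0<\eta\le1$. Suppose $\sigma_\tau\le\eta r_i^\nu$ on $U_i$ for every $0\le i<j$. Then*
$$|\mathcal B_{w_j}(u,g)|\le Cj\,\eta^{1/(2m)}\|u\|_\tau\|g\|_\tau,\qquad\|w_jg\|\le C_0\|g\|_\tau,$$
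*with constants independent of $j$, $\eta$, $\tau$ and the design.*

*Proof.* **Step 1: three standard estimates.** For $r\le1/4$, call $b$ an *$r$-bump* if it is supported in $\{|x|\le r\}$ and $\|\nabla^lb\|_\infty\le C_lr^{-l}$ for all $l$. Then
$$[b]_{m,r}\le Cr^{-\nu},\qquad \int(1+r|\omega|)^N|\hat b(\omega)|\,d\omega\le C_N\quad\text{for all }N.$$
The function $\Theta(\omega)=(r^{-2}+|\omega|^2)^{1/2}$ satisfies $\Theta(\omega)\le(1+r|\omega-\omega'|)\Theta(\omega')$. Since $2m>1$, we also have $|\nabla A|\le C\Theta^{2m-1}$. Therefore
$$|A(\omega)-A(\omega')|\le Cr^{-1}(1+r|\omega-\omega'|)^{2m}\,\Theta(\omega)^{m-1/2}\,\Theta(\omega')^{m-1/2}.$$
Suppose $a$ or $a-1$ is an $r$-bump. Young's convolution inequality then gives, for $0\le\alpha\le m$,
$$[au]_{\alpha,r}\le C[u]_{\alpha,r},\qquad|\langle u,ag\rangle-\langle au,g\rangle|\le Cr^{-1}[u]_{m-1/2,r}\,[g]_{m-1/2,r}.\tag{12}$$

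Next, $A$ is a symbol of order $2m$. So away from $0$ its inverse Fourier transform on $\mathbb R^d$ is a function bounded by $C|x|^{-d-2m}$ [21, Ch. VI, §4]. On the torus, periodize this kernel. In both cases, if $g$ has compact support at distance at least $\rho$ from the support of $u$, then
$$|\langle u,g\rangle|\le C\rho^{-2m}\|u\|_\infty\|g\|_{L^1}.\tag{13}$$

**Step 2: decomposition.** Write $w=w_j$ and normalize $\|u\|_\tau=\|g\|_\tau=1$. Use the partition of unity
$$\phi_{-1}=1-\chi_0,\qquad\phi_i=\chi_i-\chi_{i+1}\ \ (0\le i\le j-2),\qquad\phi_{j-1}=\chi_{j-1}.$$
For $i\ge0$, $\phi_i$ is supported in $U_i$. For $i\le j-2$, it vanishes on $U_{i+2}$. On its support, $w\asymp2^{-d(j-i)}$.

Put $u_i=\phi_iu$ and $g_i=\phi_ig$. We claim that for $i\ge0$ and $r=r_i$,
$$\|u_i\|_\infty\le\eta r^\nu,\qquad[u_i]_{m,r}\le C,\qquad[u_i]_{m-1/2,r}\le C\eta^{1/(2m)}r^{1/2}.\tag{14}$$

The first bound follows from (2) and the hypothesis.

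For the second, (10) and (12) give $[\phi_iu^>]_{m,r}\le C$. On $U_i$ we have $|u^<|\le|u|+|u^>|\le Cr^\nu$, and $|\nabla^lu^<|\le C_lr^{\nu-l}$ for $l>\nu$. Taylor's formula and the equivalence of norms on polynomials of degree $\lfloor\nu\rfloor$ extend this derivative bound on $U_i$ to all $l\ge0$. So $r^{-\nu}\phi_iu^<$ is an $r$-bump, and $[\phi_iu^<]_{m,r}\le C$.

The third follows from $[u_i]_{0,r}\le C\eta r^m$ and Hölder's inequality,
$$[u_i]_{m-1/2,r}\le[u_i]_{0,r}^{1/(2m)}[u_i]_{m,r}^{1-1/(2m)}.$$

Since $r_{-1}$ is a constant, (14) also holds for $i=-1$ with $\eta$ replaced by a constant. The same bounds hold for $g_i$.

**Step 3: nearby pairs.** Expand $\mathcal B_w(u,g)=\sum_{i,l}\mathcal B_w(u_i,g_l)$. The term $i=l=-1$ vanishes, because $w$ is constant on the support of $\phi_{-1}$. For any other pair, put $p=\min(i,l)$ and $q=\max(i,l)\ge0$.

Suppose $q-p\le2$. On the union of the two supports, $w$ is a constant multiple of
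$$a=2^{\,d\sum_n\chi_n},\qquad n\in[p,q+1]\cap[1,j-1].$$
Both $a-1$ and $1/a-1$ are $r_p$-bumps. By (12) and (14),
$$|\mathcal B_w(u_i,g_l)|=|\langle u_i/a,\,ag_l\rangle-\langle a(u_i/a),\,g_l\rangle|\le C\eta^{1/(2m)}.$$
There are $O(j)$ such pairs.

**Step 4: distant pairs.** Suppose $q-p\ge3$. The supports are at distance at least $r_p/8$. Values of $w$ on the two supports differ by a factor at most $C(r_p/r_q)^d$. Apply (13), with the supremum norm on the outer piece and the $L^1$ norm on the inner piece:
$$|\mathcal B_w(u_i,g_l)|\le C\,(r_p/r_q)^d\;r_p^{-2m}\;r_p^\nu\;\eta r_q^{\nu+d}=C\eta\,2^{-\nu(q-p)}.$$
These terms sum to at most $Cj\eta\le Cj\eta^{1/(2m)}$. This proves the first assertion.

For the second, the representation in Step 3 with $i=l$, together with (12) and (14), gives $\|wg_i\|\le C2^{-d(j-i)}$. Sum over $i$. ∎

## 5. Proof of Theorem 1

Let $J\ge1$ be the least integer with $r_J^{2\nu}<\bar k/(1+T\bar k)$, so that $J\le C\log(2T)$. Put $\eta=c_1\Lambda^{-4m}$. Choose $c_1\le1$ so small that the coefficient $CJ\eta^{1/(2m)}$ in Lemma 6 is at most $1/(4L)$.

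Since $(2\nu+d)^2/\nu=4m+2md/\nu$, the hypothesis on $\beta$ ensures
$$\beta\ge C'\Lambda\,\eta^{-d/(2\nu)},\qquad\beta\eta\ge C'\sqrt\Lambda,\tag{15}$$
with $C'$ as large as we need. The weights $w_0,\dots,w_J$ are deterministic. We work on the event, of probability at least $1-\delta$, on which Lemma 3 holds for all of them.

Define levels and stage endpoints by
$$\epsilon_j=\tfrac14\beta\eta r_j^\nu,\qquad\tau_{-1}=0,\qquad\tau_j=\min\big(\{t\ge0:M_t\le f^*+\epsilon_j\}\cup\{T\}\big).$$
The $\tau_j$ are nondecreasing. We prove by induction on $j\le J$ that, whenever $\tau_{j-1}<T$:

- **(A$_j$)** $w_j$ is admissible at time $\tau_{j-1}$.
- **(B$_j$)** $|e_t|\le\frac\beta2\sigma_t$ on $U_j$ for $\tau_{j-1}\le t\le\tau_j$.
- **(C$_j$)** If $\tau_j<T$, then $\sigma_{\tau_j}\le\eta r_j^\nu$ on $U_j$.

**Proof of (A$_j$).** This is trivial for $j=0$. For $j\ge1$, statements (C$_0$) to (C$_{j-1}$) and variance monotonicity give the hypothesis of Lemma 6 at time $\tau_{j-1}$.

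**Proof of (B$_j$).** Put $\bar\Gamma=\max_{0\le i\le j}\Gamma_{\tau_i}(w_i)$. We bound the weighted number of samples by $\bar\Gamma$, and then bound $\bar\Gamma$ by that number.

Let $0\le i\le j$ and $\tau_{i-1}<t\le\tau_i$. Then $M_{t-1}>f^*+\epsilon_i$, so (1) gives $\epsilon_i\le e_{t-1}(x_t)+\beta s_t$. Square this, multiply by $w_i(x_t)^2$, and sum. By (A$_i$) and Proposition 4,
$$\epsilon_i^2\sum_{\tau_{i-1}<t\le\tau_i}w_i(x_t)^2\le(C\Lambda+2\beta^2)\bar\Gamma\le C\beta^2\bar\Gamma .$$
The weights decrease with their index. So, for every $0\le l\le j$,
$$\sum_{t\le\tau_l}w_l(x_t)^2\le\sum_{i=0}^l\frac{C\bar\Gamma}{\eta^2r_i^{2\nu}}\le\frac{C\bar\Gamma}{\eta^2r_l^{2\nu}}.\tag{16}$$

Partition $\mathcal X$ by a grid of cubes of side $\rho\le r_l$, using a fundamental domain on the torus. By (11), $w_l$ varies by a bounded factor on each cube, and
$$\sum_{Q\cap\mathcal X\ne\emptyset}\sup_Qw_l^2\le C(r_l/\rho)^d.$$
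Multiply the bound of Lemma 5(a) by $\sup_Qw_l^2$, sum over cubes, and use (16):
$$\Gamma_{\tau_l}(w_l)\le C\Lambda\Big(\frac{r_l}\rho\Big)^d+\frac{C\rho^{2\nu}}{\eta^2r_l^{2\nu}}\,\bar\Gamma .$$
Take $\rho=c_2\eta^{1/\nu}r_l$, with the constant $c_2\le1$ so small that the last term is at most $\bar\Gamma/2$. Maximizing over $l$ gives
$$\bar\Gamma\le C\Lambda\eta^{-d/\nu}.$$
This constant does not depend on $j$ or $\beta$.

For $x\in U_j$ we have $w_j(x)=1$. So for $\tau_{j-1}\le t\le\tau_j$, (2), Proposition 4 and (15) give
$$|e_t(x)|\le\sigma_t(x)\|w_je_t\|_t\le C\Lambda\eta^{-d/(2\nu)}\sigma_t(x)\le\tfrac\beta2\sigma_t(x).$$

**Proof of (C$_j$).** Let $t=\tau_j<T$ and $x\in U_j\subset\mathcal X$. By (B$_j$),
$$f(x)+\tfrac\beta2\sigma_t(x)\le M_t\le f^*+\epsilon_j.$$
Lemma 5(b) and (15) give $f^*-f(x)\le C\sqrt\Lambda\,r_j^\nu\le\epsilon_j$. Hence $\sigma_t(x)\le4\epsilon_j/\beta=\eta r_j^\nu$. This completes the induction.

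**Conclusion.** If $\tau_J<T$, then (C$_J$) contradicts the lower bound in (2). So $\tau_J=T$, and the statements (B$_j$) give $|e_t(x^*)|\le\frac\beta2\sigma_t(x^*)$ for all $t\le T$.

In particular $M_{t-1}\ge f^*$, and (1) gives $f^*-f(x_t)\le e_{t-1}(x_t)+\beta s_t$. Cauchy–Schwarz and Proposition 4, with $w=1$ and $\tau=0$, yield
$$\mathrm{Reg}_T\le C\beta\sqrt{T\,\Gamma_T(1)}.$$
By (3), $\Gamma_T(1)\le C(1+\gamma_T)$. Summing Lemma 5(a) over cubes of side $T^{-1/(2\nu+d)}$ also gives $\Gamma_T(1)\le C\Lambda T^{d/(2\nu+d)}$. ∎

## 6. Proof of Theorem 2

For this kernel the posterior is local under every design. The new difficulty is that $f$ need not lie in the RKHS of the prior, so confidence bounds can fail in heavily sampled regions. We show that $M_t$ nevertheless stays almost above $f^*$.

Rescale space by $1/\ell$, so that $k(x,y)=e^{-|x-y|^2/2}$. In this section $\|\cdot\|$ is the RKHS norm of this kernel. Put
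$$\varepsilon=\ell^\nu,\qquad\theta=\Lambda^{-1/2},\qquad D=10\Lambda^{3/2},\qquad\Pi=\Lambda^{2d}.$$
The rescaled domain is covered by at most $C\ell^{-d}=CT\varepsilon^2$ disjoint unit grid cubes $Q$. Let $Q^*$ be the $D$-neighbourhood of $Q$, and let
$$N_t=\max_Q\#\{i\le t:x_i\in Q\}.$$

### Step 1: approximation

Let $\varphi$ be the convolution of $f$ with the Schwartz function whose Fourier transform is $\chi/\hat k$. Then $\|\varphi\|_\infty\le C$, and $k*\varphi$ is $f$ with the frequency cutoff $\chi$ applied. Therefore $\|f-k*\varphi\|_\infty\le C\varepsilon$. For the Matérn ball this follows as in (10). For the Hölder ball it follows from Taylor's formula, because the cutoff kernel has integral $1$ and vanishing higher moments.

For a bounded measurable set $U$, put $f_U=k*(\varphi\mathbf 1_U)$. Then
$$\|f_U\|^2=\iint_{U\times U}k(x,y)\varphi(x)\varphi(y)\,dx\,dy\le C|U|.\tag{17}$$
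Since $e^{-D^2/4}\le1/T\le\varepsilon$, we also have $|f(x)-f_U(x)|\le C\varepsilon$ whenever $U$ contains the ball of radius $D$ around $x$.

### Step 2: local information gain

Centre coordinates in $Q$ and expand
$$k(x,y)=e^{-|x|^2/2}e^{-|y|^2/2}\sum_{n\ge0}\frac{(x\cdot y)^n}{n!}.$$
The terms with $n\le CD^2$ form a kernel of rank at most $C\Lambda^{3d}$. The remainder is positive semidefinite. Its diagonal is the tail of a Poisson law with mean $|x|^2$, so it is at most $1/T$ on $Q^*$ when the truncation constant is large. As in Lemma 5(a), any set $I$ of at most $T$ rounds with points in $Q^*$ satisfies
$$\log\det(\mathrm{Id}+K_I)\le C\Lambda^{3d+1}\le C\Pi^2.\tag{18}$$

### Step 3: locality under every design

Fix $t\le T$ and write $K=K_t$. For a vector $a$ with $|a|=\theta$, put $W=\operatorname{diag}(e^{a\cdot x_i})$. Then $(WKW^{-1})_{ij}=e^{\theta^2/2}e^{-|x_i-x_j-a|^2/2}$. So, for a standard Gaussian vector $Z$ and any real vector $b$,
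$$b^\top WKW^{-1}b=e^{\theta^2/2}\,\mathbb E\Big[\cos(Z\cdot a)\Big|\sum_jb_je^{\mathrm iZ\cdot x_j}\Big|^2\Big]\ge-2T|b|^2\,\mathbb P(|Z\cdot a|>\pi/2).$$
The probability is at most $2e^{-\Lambda}\le1/(4T)$. Thus $b^\top W(\mathrm{Id}+K)W^{-1}b\ge|b|^2/2$, and so $\|W(\mathrm{Id}+K)^{-1}W^{-1}\|_{\rm op}\le2$. Choosing $a$ in the direction of $x_i-x_j$ gives
$$|(\mathrm{Id}+K)^{-1}_{ij}|\le2e^{-\theta|x_i-x_j|}.$$
Consequently $z=(\mathrm{Id}+K)^{-1}\mathbf k_t(x)$ satisfies $|z_i|\le4Te^{-\theta|x_i-x|}$.

Let $x\in Q$ and $I=\{i\le t:x_i\in Q^*\}$. Let $z^Q$, $\mu_t^Q$ and $\sigma_t^Q$ be computed from the observations in $I$ alone, with $z^Q$ extended by zero. The normal equations give
$$z_I-z^Q_I=-(\mathrm{Id}+K_I)^{-1}K_{I,I^c}\,z_{I^c}.$$
Since $\|K\|_{\rm op}\le T$, it follows that $\|z-z^Q\|_1\le8T^3e^{-\theta D}\le e^{-7\Lambda}$.

We have $\mu_t(x)=z\cdot y_{1:t}$ and $\sigma_t^2(x)=1-z\cdot\mathbf k_t(x)\ge1/(1+T)$. On the likely event $\max_i|y_i|\le C\sqrt\Lambda$, we conclude that
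$$|\mu_t(x)-\mu_t^Q(x)|\le C\sigma_t(x),\qquad\sigma_t^Q(x)\le2\sigma_t(x).\tag{19}$$

### Step 4: an error bound

Let $U$ be the $2D$-neighbourhood of $Q$. Let $\langle\cdot,\cdot\rangle_I$ be the inner product of Section 2, built from the rounds in $I$ only. Then
$$\langle\mu_t^Q-f_U,g\rangle_I=\sum_{i\in I}\xi_ig(x_i)+\sum_{i\in I}(f-f_U)(x_i)g(x_i)-\langle f_U,g\rangle .$$
Apply (6) with $\rho=1$ and $h_i=\mathbf 1\{x_i\in Q^*\}k(\cdot,x_i)$, and use (18). It is likely that the first sum is at most $C\Pi\|g\|_I$, for all $Q$, $t$ and $g$.

By Step 1, the other two terms are at most $C(\varepsilon\sqrt{|I|}+\Pi)\|g\|_I$. Also $|I|\le CD^dN_t\le C\Pi^2N_t$. Combining these bounds with (2) and (19) gives, for all $t\le T$ and all $x$ in the domain,
$$|e_t(x)|\le C_1\Pi\big(1+\varepsilon\sqrt{N_t}\big)\sigma_t(x)+C_1\varepsilon.\tag{20}$$

### Step 5: the maximal index stays almost above $f^*$

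Put $n_j=2^j\lceil\varepsilon^{-2}\rceil$ and
$$H_j=\min\{M_t:0\le t\le T,\ N_t\le n_j\}.$$
We may assume $\beta\ge3C_1\Pi$. Then (20), applied at a maximizer, gives $H_0\ge f^*-C_1\varepsilon$.

Suppose $n_j<N_t\le n_{j+1}$. Consider the first time at which some cube contains $n_j$ points. By (3) and (18), one of these points $x_i$ has $s_i^2\le C\Pi^2/n_j$. For this index, $i\le t$, $N_{i-1}\le n_j$ and $\sigma_t(x_i)\le s_i$.

Hence $\beta s_i\le C\beta\Pi\varepsilon$, and (20) bounds both $|e_{i-1}(x_i)|$ and $|e_t(x_i)|$ by $C\Pi^2\varepsilon$. By (1),
$$M_t\ge\mu_t(x_i)=M_{i-1}-\beta s_i-e_{i-1}(x_i)+e_t(x_i)\ge H_j-C\beta\Pi\varepsilon .$$
Thus $H_{j+1}\ge H_j-C\beta\Pi\varepsilon$. Since $n_L\ge T$,
$$M_t\ge f^*-C\beta\Pi\Lambda\varepsilon\qquad(0\le t\le T).\tag{21}$$

### Step 6: the regret

Summing (3) and (18) over the cubes gives $\sum_{t\le T}s_t^2\le C\Pi^2T\varepsilon^2$.

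Write $\mu_t=v_t+\bar v_t$, where $v_t$ and $\bar v_t$ are the ridge fits to $(\xi_i)$ and to $(f(x_i))$. Since $T\varepsilon^2\ge1$, Lemma 3(a) with $w=1$ gives the likely bound
$$\sum_{t\le T}v_{t-1}(x_t)^2\le C\Lambda\Pi^2T\varepsilon^2.$$
For $\bar v_t$, use (5) with $g=f_U$, where $U$ is now the $D$-neighbourhood of the whole domain. By Step 1,
$$\sum_{t\le T}\big(f(x_t)-\bar v_{t-1}(x_t)\big)^2\le C|U|+CT\varepsilon^2\le C\Pi^2T\varepsilon^2.$$
So $\sum_{t\le T}e_{t-1}(x_t)^2\le C\Lambda\Pi^2T\varepsilon^2$. Finally, (1), (21) and Cauchy–Schwarz give
$$\mathrm{Reg}_T=\sum_{t\le T}\big(f^*-M_{t-1}+e_{t-1}(x_t)+\beta s_t\big)\le C\beta\Pi\Lambda\,T\varepsilon=C\beta\Lambda^{2d+1}T^{\frac{\nu+d}{2\nu+d}}.\qquad∎$$

## References

1. S. Gaïffas. Uniform estimation of a signal based on inhomogeneous data. arXiv:math/0610113, 2006.
2. N. Srinivas, A. Krause, S. Kakade, M. Seeger. Gaussian process optimization in the bandit setting: no regret and experimental design. ICML, 2010.
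3. J. Scarlett, I. Bogunovic, V. Cevher. Lower bounds on regret for noisy Gaussian process bandit optimization. COLT, 2017.
4. M. Valko, N. Korda, R. Munos, I. Flaounas, N. Cristianini. Finite-time analysis of kernelised contextual bandits. UAI, 2013.
5. Y. Liu, Y. Wang, A. Singh. Smooth bandit optimization: generalization to Hölder space. AISTATS, 2021.
6. C. Ma, J. Scarlett. A general $\tilde\Omega(\sqrt{T\gamma_T})$ lower bound for kernel bandits. arXiv:2610.11082, 2026.
7. Takeno et al. Near-optimal regret bounds for UCB-style Gaussian process bandits via data thinning. arXiv:2610.28136, 2026.
8. S. R. Chowdhury, A. Gopalan. On kernelized multi-armed bandits. ICML, 2017.
9. J. Whitehouse, Z. S. Wu, A. Ramdas. On the sublinear regret of GP-UCB. NeurIPS, 2023.
10. S. Vakili, J. Scarlett, T. Javidi. Open problem: tight online confidence intervals for RKHS elements. COLT, 2021.
11. W. Wang, X. Zhang. On the suboptimality of GP-UCB under polynomial effective optimism. arXiv:2312.01386, 2026 version.
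12. Y. Xu. Bellman-sufficient information complexity. arXiv:2606.11171, 2026.
13. H. Hu, D. Simchi-Levi. Tight sequential confidence intervals for online kernel regression. arXiv:2611.19772, 2026.
14. D. Janz, D. Burt, J. González. Bandit optimisation of functions in the Matérn kernel RKHS. AISTATS, 2020.
15. S. Iwazaki. Improved regret bounds for Gaussian process upper confidence bound in Bayesian optimization. arXiv:2506.01393, 2025.
16. M. L. Stein. The screening effect in kriging. Ann. Statist. 30, 2002.
17. J.-M. Combes, L. Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators. Comm. Math. Phys. 34, 1973.
18. A. van der Vaart, H. van Zanten. Bayesian inference with rescaled Gaussian process priors. Electron. J. Stat. 1, 2007.
19. F. Zhdanov, Y. Kalnishkan. An identity for kernel ridge regression. Theoret. Comput. Sci. 473, 2013.
20. Y. Abbasi-Yadkori. *Online Learning for Linearly Parametrized Control Problems.* PhD thesis, University of Alberta, 2013.
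21. E. M. Stein. *Harmonic Analysis.* Princeton University Press, 1993.
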